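# The exact W-algebra of heterotic backgrounds with $G_2$ holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holonomy symmetries of sigma models on ten-dimensional heterotic backgrounds with $G_2$ holonomy are known through their classical commutators and their one-loop anomalies. We determine their quantum brackets exactly in $\hbar$, in the Hamiltonian quantisation given by the chiral de Rham complex. The currents close on two commuting algebras: the $N=1$ affine algebra of the isometries, and the deformed Shatashvili–Vafa algebra with parameter fixed by the scalar torsion. All currents are conserved without anomaly, the total central charge is 15, and the Nijenhuis symmetry needs no separate generator. Conversely, these properties imply the geometric conditions on the background. In seven dimensions, the same argument realises the deformed Shatashvili–Vafa algebra on every solution of the heterotic $G_2$ system, as conjectured by De Arriba de La Hera, Galdeano and Garcia-Fernandez.

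## 1 Introduction

A target space form that is parallel for the connection $\hat\nabla$ with skew-symmetric torsion $H$ generates a symmetry of the supersymmetric sigma model, and these holonomy symmetries form a W-algebra [1, 2]. In heterotic models they can be broken by anomalies, which have been analysed at one loop in [3, 4, 5].

On ten-dimensional backgrounds with $G_2$ holonomy [6], the relevant forms are three 1-forms, a 3-form $\varphi$ and a 4-form $\psi$. Grimanellis [7] recently computed the classical commutators of the associated transformations. They involve three further symmetries, built from the energy-momentum tensor, a Casimir operator and a Nijenhuis form. The same work shows that the anomalies are consistent at one loop, and that they cancel at this order if the corrected forms obey corrected Killing spinor conditions. The quantum algebra and the higher orders were left undetermined.

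For seven-dimensional targets there is a candidate for the quantum algebra. The Shatashvili–Vafa algebra [8, 9] has a deformation $\mathrm{SV}_a$, introduced by Fiset and Gaberdiel [10], whose parameter was related to the scalar torsion at leading order in [11]. Exact statements can be made in the chiral de Rham complex [12], which is a formal canonical quantisation of the sigma model [13]. There, $\mathrm{SV}_0$ was realised on torsion-free $G_2$ manifolds by a computer-assisted calculation [14], following [15]. An $N=2$ algebra was realised on solutions of the Hull–Strominger system in [16]. For $G_2$ structures with torsion, realisations were found in [17] on the group manifolds $S^3\times T^4$ and $S^3\times S^3\times S^1$. The general case with $dH=0$ is Conjecture 1.1 of [17], where an extension to gauge fields is also proposed.

Our aim is to treat all these $G_2$ backgrounds, in ten and in seven dimensions, without expanding in $\hbar$. We construct the quantum currents, compute all their brackets and prove that they are conserved. We also prove that the geometric conditions used are necessary. When $dH=0$ and the gauge connection is given by the standard embedding, the classical background needs no correction. For other gauge fields, the input is an exact solution of the Killing spinor conditions with the Green–Schwarz Bianchi identity.

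As in [14, 15, 17], we generate the algebra from the current of $\varphi$. This current generates a tricritical Ising model, under which the undeformed supercurrent has weight $1/10$ [8]. That structure was used in [18] to derive $\mathrm{SV}_0$ in theories already assumed to be superconformal. The new step here is to show that tricritical Ising representation theory forces superconformal invariance itself, together with the value of the central charge. No curvature computation is needed.

The results have two limitations. First, they are operator statements in the chiral de Rham complex, and we do not prove that this quantisation is equivalent to the perturbation theory of the effective action used in [7]. Second, by a *realisation* of an algebra we mean global fields that satisfy all its defining relations, which is what is verified in the torsion-free case [14]. We prove the conjecture of [17] in this sense, and do not address whether the fields satisfy further relations.

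Section 2 describes the quantisation and the conservation laws. Section 3 states and proves the results, and Section 4 contains concluding remarks. Appendix A collects our conventions and the free fermion identities that we use.

## 2 Quantisation of heterotic sigma models

### 2.1 The chiral de Rham complex

Let $\mathcal M$ be a connected manifold with a metric $g$, a 3-form $H$ and a principal bundle $P$ with connection $D$ and curvature $F$. The Lie algebra of $P$ carries a non-degenerate invariant symmetric form $(\cdot,\cdot)$ of any signature. Throughout, we assume that

$$dH=(F\wedge F)~. \tag{2.1}$$

A trivial structure group gives $dH=0$. The Green–Schwarz identity arises when $P$ is the product of the gauge and frame bundles and $(\cdot,\cdot)$ is proportional to $\hbar$ times the difference of the two traces.

These data make $E=(T\mathcal M\oplus\mathrm{ad}P\oplus T^*\mathcal M)\otimes\mathbb C$ a Courant algebroid [19]. Its anchor $\rho$ is the projection to the first summand, and its pairing and bracket are

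$$\begin{aligned}
\langle y+r+\xi,\,z+s+\zeta\rangle&=\tfrac1{2t^2}\big(\xi(z)+\zeta(y)+2(r,s)\big)~,\qquad t^2=-\hbar/2~,\\
[y+r+\xi,\,z+s+\zeta]&=[y,z]+\mathcal L_y\zeta-i_zd\xi+i_zi_yH-[r,s]-F(y,z)+D_ys-D_zr\\
&\quad+2(Dr,s)+2(i_yF,s)-2(i_zF,r)~.
\end{aligned}\tag{2.2}$$

We normalise $\hbar$ as $\alpha'$, but $t$ may be any non-zero complex number. For a function $q$, define $\mathcal Dq$ by $\langle\mathcal Dq,u\rangle=\rho(u)q$. Then

$$\begin{gathered}
[u,v]+[v,u]=\mathcal D\langle u,v\rangle~,\qquad [u,qv]=q[u,v]+(\rho(u)q)v~,\\
\rho(u)\langle v,v'\rangle=\langle[u,v],v'\rangle+\langle v,[u,v']\rangle~.
\end{gathered}\tag{2.3}$$

Every Courant algebroid has a chiral de Rham complex $\mathcal V$; see [20, Proposition 4.6] and [16]. This is a sheaf of vertex superalgebras with an odd derivation $S$ such that $S^2=\partial$. It is generated by the functions $q$, odd fields $\chi(u)$ linear in the sections $u$ of $E$, and the even fields $S\chi(u)$. Functions multiply as usual, and the other relations are

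$$\begin{gathered}
\chi(qu)=q\chi(u)~,\qquad Sq=\chi(\mathcal Dq)~,\qquad [q_\lambda q']=[\chi(u)_\lambda q]=0~,\qquad [S\chi(u)_\lambda q]=\rho(u)q~,\\
[\chi(u)_\lambda\chi(v)]=\langle u,v\rangle~,\qquad [S\chi(u)_\lambda\chi(v)]=\chi([u,v])~.
\end{gathered}\tag{2.4}$$

Functions and sections of $E$ inject into $\mathcal V$. The three kinds of generators have weights $0$, $\frac12$ and $1$. Hence there are no fields of negative weight, and every field of weight zero is a function.

For a trivial structure group, (2.4) are the equal-time commutators of the sigma model with the standard embedding, and $\partial$ generates spatial translations [13]. In general, the gauge sector is carried by the current multiplets $\chi(r)$, $S\chi(r)$, as in [16].

### 2.2 Supercharges and conservation laws

Let $V\subset E$ be a subbundle of rank $n$ on which the pairing is non-degenerate. Choose a local frame with $\langle u_A,u_B\rangle=\eta_{AB}$ constant, and use $\eta$ to move indices. The fields $\chi_A=\chi(u_A)$ generate the algebra $\mathcal F_n$ of $n$ free fermions. Their modes form a Clifford algebra acting on a space with weights bounded below. Therefore they factor out [21], and locally

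$$\mathcal V=\mathcal C\otimes\mathcal F_n~, \tag{2.5}$$

where $\mathcal C$ is the commutant of the $\chi_A$. It contains the functions and the fields $\chi(v)$ with $v$ in $V^\perp$.

Decompose the bracket of the frame along $V\oplus V^\perp$ as

$$[u_A,u_B]=f_{ABC}u^C+v_{AB}~,\qquad w_{AB}=\chi(v_{AB})~. \tag{2.6}$$

By (2.3), $f_{ABC}$ and $v_{AB}$ are skew-symmetric, and $\langle v_{AB},v\rangle=\langle[v,u_A],u_B\rangle$ for $v$ in $V^\perp$. Comparing brackets with $\chi_B$ on both sides gives

$$S\chi_A=\hat J_A-\tfrac12f_{ABC}\chi^B\chi^C+w_{AB}\chi^B~,\qquad \hat J_A\in\mathcal C~. \tag{2.7}$$

Let $\theta$ be the automorphism that fixes $\mathcal C$ and reverses the sign of each $\chi_A$. For any section $u$, the reasoning that gave (2.7) shows that the $\theta$-odd part of $S\chi(u)$ is $\chi([u,u_A]^\perp)\chi^A$. This does not depend on the frame, because $u'\mapsto[u,u']^\perp$ is tensorial on $V$. Neither does the action of $\theta$ on $q$ and $\chi(u)$, so $\theta$ is globally defined.

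We can now split $S$ into the two odd derivations $S^V_\pm=\frac12(S\mp\theta S\theta)$. The first anticommutes with $\theta$ and the second commutes with it. Separating $S^2=\partial$ accordingly gives

$$\{S^V_+,S^V_-\}=0~,\qquad (S^V_+)^2+(S^V_-)^2=\partial~. \tag{2.8}$$

These derivations are described by the local fields

$$Q_V=\hat J_A\chi^A-\tfrac16f_{ABC}\chi^A\chi^B\chi^C~,\qquad R_V=-\tfrac12w_{AB}\chi^A\chi^B~, \tag{2.9}$$

the first of which has the form of the supercurrents of [22, 23]. Namely,

$$S^V_+=(Q_V)_{(0)}\ \text{ on }\mathcal V~,\qquad S^V_-=(R_V)_{(0)}\ \text{ on }\mathcal F_n~. \tag{2.10}$$

Indeed, by (2.7) both equalities hold on the $\chi_A$, and hence on $\mathcal F_n$. The derivation $S^V_+-(Q_V)_{(0)}$ annihilates the $\chi_A$, so it preserves $\mathcal C$. It also anticommutes with $\theta$, which is the identity on $\mathcal C$. It therefore vanishes on $\mathcal C$ as well.

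**The sigma model.** Write $y^\pm=y\pm y^\flat$, and let $V_+$ be spanned by $u_A=t\,e_A^+$, where $e_A$ is a pseudo-orthonormal frame of $\mathcal M$. Its complement consists of the sections $y^-+r$. The $\chi_A$ are now the superpartners of the coordinates, and we write $S_\pm$ for $S_\pm^{V_+}$.

The operator $S_+$ is the $(1,0)$ supercharge, and (2.8) splits the spatial translation into two light-cone translations. The quantum dynamics is thus defined by $\partial_==S_-^2$, up to normalisation. The anomaly in the conservation law of a current $\mathcal J$ is $S_-^2\mathcal J$.

With $g(\hat\nabla_xy,z)=g(\nabla_xy,z)+\frac12H(x,y,z)$, the bracket (2.2) gives

$$\begin{aligned}
t^2\langle[x^-+r,y^+],z^+\rangle&=g(\hat\nabla_xy,z)-(F(y,z),r)~,\\
t^2\langle[x^+-x^-,y^+],z^+\rangle&=-dx^\flat(y,z)=-g(\hat\nabla_yx,z)+g(\hat\nabla_zx,y)-H(x,y,z)~.
\end{aligned}$$

In terms of $\hat\omega_{A,BC}=g(\hat\nabla_Ae_B,e_C)$, the data (2.6) for $V_+$ are therefore

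$$\begin{aligned}
f_{ABC}&=t\,(\hat\omega_{A,BC}+\hat\omega_{B,CA}+\hat\omega_{C,AB}-H_{ABC})~,\\
\langle v_{AB},e_C^-+r\rangle&=\hat\omega_{C,AB}-(F_{AB},r)~.
\end{aligned}\tag{2.11}$$

## 3 Quantum W-algebra for $G_2$ backgrounds

### 3.1 The geometry and the currents

Let $\mathcal M$ be a ten-dimensional spacetime with frame $e_A=(e_\alpha,e_i)$. The three vectors $e_\alpha$ are global and one of them is timelike. The seven vectors $e_i$ are defined up to $G_2$ rotations, so $\varphi$ and $\psi$ have constant components. The backgrounds of [6, 7] satisfy

$$\hat\nabla e^\alpha=0~,\qquad \hat\nabla\varphi=0~,\qquad F_{\alpha B}=0~,\qquad F_{ij}\varphi^{ijk}=0~, \tag{3.1}$$

$$H_{\alpha\beta i}=0~,\qquad H_{\alpha ij}\varphi^{ijk}=0~,\qquad \epsilon^{\alpha\beta\gamma}H_{\alpha\beta\gamma}+H_{ijk}\varphi^{ijk}=0~. \tag{3.2}$$

The first line expresses the gravitino and gaugino equations. The second follows from the dilatino equation and the closure of the $e_\alpha$ to a Lie algebra $\mathfrak g$. The remaining condition, which determines the dilaton, will not be needed.

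The basic currents are $\chi_\alpha$ and $\Phi=\frac16\varphi_{ijk}\chi^i\chi^j\chi^k$. We set

$$\begin{gathered}
a=-\tfrac t6H_{ijk}\varphi^{ijk}~,\qquad X=\tfrac16\Phi_{(0)}\Phi~,\qquad K=S\Phi~,\qquad M=SX~,\\
G=2a\Phi-\tfrac13\Phi_{(1)}K~,\qquad L=\tfrac12SG~.
\end{gathered}\tag{3.3}$$

In the basis of [17], the algebra $\mathrm{SV}_a$ is generated by three multiplets $(G,2L)$, $(\Phi,K)$ and $(X,M)$. Its brackets are

$$[\Phi_\lambda\Phi]=6X-\tfrac72\lambda^2~,\quad [\Phi_\lambda X]=-\tfrac52(\partial+3\lambda)\Phi~,\quad [X_\lambda X]=-5(\partial+2\lambda)X+\tfrac{35}{24}\lambda^3~, \tag{3.4}$$

$$\begin{aligned}
[G_\lambda G]&=2L+(\tfrac72+a^2)\lambda^2~,& [L_\lambda G]&=(\partial+\tfrac32\lambda)G~,\\
[G_\lambda\Phi]&=K+\tfrac a2\lambda^2~,& [L_\lambda\Phi]&=(\partial+\tfrac32\lambda)\Phi~,\\
[G_\lambda X]&=M+\lambda(a\Phi-\tfrac12G)~,& [L_\lambda X]&=(\partial+2\lambda)X-\tfrac7{24}\lambda^3~,
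\end{aligned}\tag{3.5}$$

$$\begin{aligned}
[\Phi_\lambda K]&=-3M-\tfrac32(\partial+2\lambda)G+3a(\partial+2\lambda)\Phi~,\\
[\Phi_\lambda M]&=3\Phi G+\tfrac12(9\lambda-\partial)K+3a(\partial+2\lambda)X-\tfrac54a\lambda^3~,\\
[X_\lambda M]&=4XG+(\tfrac12\partial-5\lambda)M+\tfrac14(\partial^2-9\lambda\partial-9\lambda^2)G\\
&\quad+\tfrac47aX\Phi-a(\tfrac{27}{14}\partial^2+3\lambda\partial+3\lambda^2)\Phi~,
\end{aligned}\tag{3.6}$$

and the generators obey the relation

$$4GX-2\Phi K-4\partial M-\partial^2G=\tfrac a7\,(8\Phi X-9\partial^2\Phi)~. \tag{3.7}$$

The other nine brackets follow by applying $S$. The central charge is $\frac{21}2+3a^2$.

**Main result.** *Suppose that (3.1) and (3.2) hold. Then the following statements hold for every $\hbar\neq0$.*

1. *The functions $a$ and $H_{\alpha\beta\gamma}$ are constant. The fields (3.3) and $\Phi$ are global and realise $\mathrm{SV}_a$. They commute with $\chi_\alpha$ and $S\chi_\alpha$, which realise the $N=1$ affine algebra of $\mathfrak g$,*
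$$[\chi_\alpha{}_\lambda\chi_\beta]=\eta_{\alpha\beta}~,\qquad [S\chi_\alpha{}_\lambda\chi_\beta]=-tH_{\alpha\beta}{}^\gamma\chi_\gamma~. \tag{3.8}$$
2. *Every field in the algebra generated by these currents is annihilated by $S_-$, and hence is conserved.*
3. *If $G_{\mathfrak g}$ is the supercurrent of the affine algebra, then $G+G_{\mathfrak g}$ generates an $N=1$ superconformal algebra with $c=15$, and its zero mode is $S_+$.*

*Conversely, statements 1–3 imply (3.1) and (3.2), for one of the two orientations of the $e_\alpha$.*

Most of the proof lies in the following statement, in which the dimension of $\mathcal M$ is arbitrary.

**Rank-seven criterion.** *Let $V\subset E$ have rank seven and local orthonormal frames $u_i$ related by $G_2$ rotations. Assume that $\rho(V^\perp)=T\mathcal M\otimes\mathbb C$. Then $\Phi=\frac16\varphi_{ijk}\chi^i\chi^j\chi^k$ is global. It extends to a realisation of $\mathrm{SV}_a$ compatible with $S$, for some constant $a$, if and only if*

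$$\varphi^{ijk}v_{ij}=0~. \tag{3.9}$$

*In that case $a=\frac16f_{ijk}\varphi^{ijk}$.*

We prove the criterion in Sections 3.2 and 3.3, and the main result in Section 3.4.

### 3.2 Superconformal symmetry

We use the factorisation (2.5) for the rank-seven bundle $V$. The fields $\Phi$ and $X$ lie in $\mathcal F_7$ and satisfy (3.4), so $I=-X/5$ is a Virasoro field with $c=7/10$. Denote by $\mathcal V[h]$ the eigenspace of $I_0$ with eigenvalue $h$. We call a field *$I$-primary* if it is annihilated by all $I_n$ with $n>0$. The operator $\partial'=\partial-I_{-1}$ commutes with all modes of $\Phi$ and $I$.

**The current $\Phi$.** Change frame by $u'_i=\gamma_{ij}u_j$, with $\gamma$ valued in $G_2$. Wick's theorem gives

$$\chi'_i\chi'_j\chi'_k=\gamma_{il}\gamma_{jm}\gamma_{kn}\,\chi^l\chi^m\chi^n+\Lambda_{ij}\chi'_k+\Lambda_{jk}\chi'_i-\Lambda_{ik}\chi'_j~,\qquad \Lambda=(\partial\gamma)\gamma^{-1}~.$$

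Since $\Lambda$ takes values in $\mathfrak g_2$, its contraction with $\varphi$ vanishes. Thus $\Phi$ is global.

Next, (3.9) is equivalent to $S^V_-\Phi=0$. If (3.9) holds, then $R_V$ is a sum of $\mathfrak g_2$ currents of $\mathcal F_7$ with coefficients in $\mathcal C$. It commutes with $\Phi$, so $S^V_-\Phi=0$ by (2.10). Conversely, the term of $(R_V)_{(0)}\Phi$ cubic in the $\chi^i$ is the rotation of $\varphi$ by $w_{ij}$. It vanishes only if $w_{ij}$ takes values in $\mathfrak g_2$.

**Necessity of (3.9).** In any realisation of $\mathrm{SV}_a$, applying $S$ to $[\Phi_\lambda X]$ gives

$$[X_\lambda K]=-3\Phi G-3\lambda K+3a(\partial+2\lambda)X-\tfrac54a\lambda^3~. \tag{3.10}$$

In particular $I_0K=\frac35K-\frac65aX$. The field $X$ is $\theta$-even, and the $\theta$-odd part of $K$ is $S^V_-\Phi$. Hence $S^V_-\Phi$ lies in $\mathcal V[\frac35]$. This space is $\theta$-even by (A.4), so $S^V_-\Phi=0$.

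From now on we assume (3.9). Then $S^V_-$ annihilates $\Phi$ and $I$, and commutes with the $I_n$.

**The supercurrent.** Define the local functions $a=\frac16f_{ijk}\varphi^{ijk}$ and $\kappa=-a/7$. The first term of $Q_V$ lies in $\mathcal V[\frac1{10}]$. Decomposing the cubic term according to (A.5), we obtain

$$Q_V=\kappa\Phi+I_{-1}(d_i\chi^i)+Q'~,\qquad Q'\in\mathcal V[\tfrac1{10}]~,$$

for some functions $d_i$. As $\partial'$ preserves $\mathcal V[\frac1{10}]$, a total derivative removes the middle term:

$$G:=Q_V-\partial(d_i\chi^i)=\tilde G+\kappa\Phi~,\qquad \tilde G\in\mathcal V[\tfrac1{10}]~. \tag{3.11}$$

This field is $I$-primary, and $G_{(0)}=S^V_+$ by (2.10). We show in Section 3.3 that it equals $2a\Phi-\frac13\Phi_{(1)}K$, as in (3.3).

**A rigidity property.** The following fact will be used twice.

*Let $Z=Z'+qI$, where $Z'$ is $I$-primary and $q$ is a function. If $Z_{(0)}I=0$, then $q=0$ and $Z\in\mathcal V[0]$.*

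To prove it, write $Z'=\sum_hZ_h$ with $Z_h\in\mathcal V[h]$. By Appendix A.1, only $h=0,\frac1{10},\frac35,\frac32$ occur. Skew-symmetry gives

$$Z_{(0)}I=\sum_h\big(h\,\partial'Z_h-(1-h)I_{-1}Z_h\big)+q\,\partial I+2(\partial q)I+\tfrac7{120}\partial^3q~.$$

The term $q\,\partial I$ is the only one with $I_0$ eigenvalue $3$, and $I_{-1}Z_h$ is the only one with eigenvalue $h+1$. Each must therefore vanish. It follows that $q=0$ and $2hZ_h=I_1I_{-1}Z_h=0$, as claimed.

**Conservation of $G$.** Take $Z=S^V_-G=S^V_-\tilde G+(S^V_-\kappa)\Phi$. Its two terms are $I$-primary, with eigenvalues $\frac1{10}$ and $\frac32$. By (2.8),

$$Z_{(0)}=\{S^V_-,G_{(0)}\}=\{S^V_-,S^V_+\}=0~.$$

Rigidity shows that both terms vanish, so

$$S^V_-G=0~,\qquad S^V_-\kappa=\chi\big((\mathcal D\kappa)^\perp\big)=0~. \tag{3.12}$$

The second equation says that $\rho(v)\kappa=0$ for all $v$ in $V^\perp$. Hence $a$ is locally constant. For the seven-dimensional heterotic system, this recovers a result of [24].

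**The central charge.** Put $L=\frac12SG$. By (3.12), $L=\frac12G_{(0)}G$, so

$$L_{(0)}=(S^V_+)^2=\partial-(S^V_-)^2~. \tag{3.13}$$

In particular $(L-I)_{(0)}I=0$. With $B=\tilde G_{(0)}\tilde G$ and $\tilde K=\Phi_{-1/2}\tilde G$, equation (3.11) gives

$$L=\tfrac12B+\kappa\tilde K-15\kappa^2I~.$$

The field $\tilde K$ is $I$-primary by (A.3). To treat $B$, note that $\sigma=\tilde G_{(2)}\tilde G$ has weight zero, so it is a function. The higher products vanish, and skew-symmetry gives $\tilde G_{(1)}\tilde G=\frac12\partial\sigma$. The commutator formula (A.2) reads

$$[I_m,\tilde G_{(n)}]=(I_{-1}\tilde G)_{(m+n+1)}+\tfrac{m+1}{10}\tilde G_{(m+n)}~,$$

and so $[I_m,\tilde G_{(0)}]=[I_0,\tilde G_{(m)}]+\frac m{10}\tilde G_{(m)}$. Acting on $\tilde G$, we find

$$I_mB=\big(I_0+\tfrac{m-1}{10}\big)\,\tilde G_{(m)}\tilde G~,\qquad m\geq1~.$$

Functions and their derivatives lie in $\mathcal V[0]$. Thus $I_2B=\sigma/10$, and $I_mB=0$ for all other $m\geq1$. Since $I_2I=\frac7{20}$, the field $B-\frac27\sigma I$ is $I$-primary.

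Rigidity therefore applies to $Z=L-I$, with $q=\frac\sigma7-1-15\kappa^2$. It yields

$$\sigma=7+105\kappa^2~,\qquad L-I\in\mathcal V[0]~. \tag{3.14}$$

The first equation gives $G_{(2)}G=\sigma-7\kappa^2=7+2a^2$. This is constant, so $G_{(1)}G=0$, and we obtain the bracket $[G_\lambda G]$ of (3.5). The second equation says that $L-I$ commutes with $\Phi$ and $X$, which gives $[L_\lambda\Phi]$ and $[L_\lambda X]$.

### 3.3 Brackets of the holonomy currents

The remaining calculations take place in the tricritical Ising module generated by $\tilde G$. Set $U=I_{-1}\tilde G$ and $\tilde M=5U-\frac12\partial\tilde G$. The mode algebra (A.3) and the null vectors (A.6) give

$$\begin{gathered}
[\Phi_\lambda\tilde G]=\tilde K~,\qquad [X_\lambda\tilde G]=-5U-\tfrac12\lambda\tilde G~,\qquad [\Phi_\lambda\tilde K]=-15U-3\lambda\tilde G~,\\
[\Phi_\lambda U]=\tfrac35\Phi\tilde G+\lambda\tilde K~,\qquad [X_\lambda U]=\tfrac45X\tilde G-\tfrac{11}2\lambda U-\tfrac12\lambda^2\tilde G~.
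\end{gathered}\tag{3.15}$$

By skew-symmetry, $[\tilde G_\lambda\Phi]=\tilde K$ and $[\tilde G_\lambda X]=\tilde M-\frac12\lambda\tilde G$. Since $S$ acts as $G_{(0)}$ on $\Phi$ and $X$, we find

$$G=\tilde G+\kappa\Phi~,\qquad K=\tilde K+6\kappa X~,\qquad M=\tilde M-\tfrac52\kappa\,\partial\Phi~. \tag{3.16}$$

Together with (3.4), the same two brackets give $[G_\lambda\Phi]$ and $[G_\lambda X]$ as in (3.5).

**The $\varphi$–$\varphi$ bracket.** From (3.4), (3.15) and (3.16),

$$\begin{aligned}
[\Phi_\lambda K]&=-3\tilde M-\tfrac32(\partial+2\lambda)\tilde G-15\kappa(\partial+3\lambda)\Phi\\
&=-3M-\tfrac32(\partial+2\lambda)G-21\kappa(\partial+2\lambda)\Phi~.
\end{aligned}$$

This is the first bracket of (3.6). Its term linear in $\lambda$ gives $G=2a\Phi-\frac13\Phi_{1/2}K$.

We can now complete (3.5). Applying $S$ to $[L_\lambda\Phi]$ gives $[L_\lambda K]=(\partial+2\lambda)K+\frac a4\lambda^3$. Combining this with $[L_n,\Phi_{1/2}]=\frac{n-1}2\Phi_{n+1/2}$, we get $L_0G=\frac32G$ and $L_1G=0$. Higher modes annihilate $G$ because there are no negative weights. Finally, $L_{-1}G=\partial G$ by (3.12) and (3.13).

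**The $\varphi$–$\psi$ bracket.** Using $\Phi\Phi=3\partial X$ in the second step,

$$\begin{aligned}
[\Phi_\lambda M]&=3\Phi\tilde G+\tfrac12(9\lambda-\partial)\tilde K-15\kappa(\partial+\lambda)X+\tfrac{35}4\kappa\lambda^3\\
&=3\Phi G+\tfrac12(9\lambda-\partial)K-21\kappa(\partial+2\lambda)X+\tfrac{35}4\kappa\lambda^3~.
\end{aligned}$$

**The $\psi$–$\psi$ bracket.** In the same way,

$$\begin{aligned}
[X_\lambda M]&=4X\tilde G+(\tfrac12\partial-5\lambda)\tilde M+\tfrac14(\partial^2-9\lambda\partial-9\lambda^2)\tilde G+\tfrac{25}4\kappa(\partial+\lambda)(2\partial+3\lambda)\Phi\\
&=4XG+(\tfrac12\partial-5\lambda)M+\tfrac14(\partial^2-9\lambda\partial-9\lambda^2)G\\
&\quad-4\kappa X\Phi+\kappa(\tfrac{27}2\partial^2+21\lambda\partial+21\lambda^2)\Phi~.
\end{aligned}$$

Setting $\kappa=-a/7$ completes (3.6).

**The relation among the generators.** By (A.1), $\tilde GX=X\tilde G+\partial\tilde M+\frac14\partial^2\tilde G$. The last identity in (A.6) reads $\Phi\tilde K=2X\tilde G$. Therefore

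$$4\tilde GX-2\Phi\tilde K-4\partial\tilde M-\partial^2\tilde G=0~.$$

Substituting (3.16), the left-hand side of (3.7) reduces to $\kappa(9\partial^2\Phi-8\Phi X)$, which is its right-hand side.

All relations of $\mathrm{SV}_a$ now hold locally. By (3.10), $X_{(3)}K=-\frac{15}2a$, so $a$ is determined by the global field $\Phi$. The local constants therefore agree, and all six generators are global. This proves the rank-seven criterion.

**Seven-dimensional backgrounds.** Let $\dim\mathcal M=7$, let $g$ be the metric of a $G_2$ structure, and take $V=V_+$. By (2.11), condition (3.9) is equivalent to

$$\hat\nabla\varphi=0~,\qquad F_{ij}\varphi^{ijk}=0~.$$

Together with (2.1), these equations form the heterotic $G_2$ system. Thus *$\Phi$ extends to a realisation of $\mathrm{SV}_a$ exactly when the heterotic $G_2$ system holds.* In that case $\hat\omega$ takes values in $\mathfrak g_2$ and drops out of $f_{ijk}\varphi^{ijk}$, so

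$$a=-\tfrac t6H_{ijk}\varphi^{ijk}=-\tfrac76\,t\,\tau_0~,$$

where $\tau_0=\frac17H_{ijk}\varphi^{ijk}$ is the scalar torsion class. This proves the conjecture of [17] and its extension to gauge fields, in the sense stated in the introduction. It applies, for example, to the compact solutions of [25].

### 3.4 The fibre directions and the absence of anomalies

We return to ten dimensions and write $V_+=V_3\oplus V_7$, with the summands spanned by $u_\alpha$ and $u_i$. Below, $f_{ABC}$, $v_{AB}$ and $\hat J_A$ refer to $V_+$.

**Conservation.** By (2.7), $S_-\chi_\alpha=w_{\alpha B}\chi^B$, which vanishes if and only if $v_{\alpha B}=0$. Given this, the argument of Section 3.2 shows that $S_-\Phi=0$ if and only if $\varphi^{ijk}v_{ij}=0$. In view of (2.11),

$$S_-\chi_\alpha=S_-\Phi=0\quad\Longleftrightarrow\quad\text{(3.1)}~. \tag{3.17}$$

The kernel of $S_-$ is a vertex subalgebra. It is also preserved by $S$, because $S=S_+$ on it and $S_+$ anticommutes with $S_-$. Hence, under (3.1), it contains every field obtained from $\chi_\alpha$ and $\Phi$ by products and by $S$. Statement 2 therefore follows once $a$ is known to be constant.

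**Closure.** Under (3.1), equation (2.11) gives

$$\begin{gathered}
f_{\alpha\beta\gamma}=-tH_{\alpha\beta\gamma}~,\qquad f_{\alpha\beta i}=-tH_{\alpha\beta i}~,\\
f_{\alpha ij}\varphi^{ijk}=-tH_{\alpha ij}\varphi^{ijk}~,\qquad f_{ijk}\varphi^{ijk}=-tH_{ijk}\varphi^{ijk}~.
\end{gathered}\tag{3.18}$$

Now impose (3.2). The component of $[u_i,u_j]$ orthogonal to $V_7$ is $f_{ij\alpha}u^\alpha+v_{ij}$, and its contraction with $\varphi$ vanishes. The complement of $V_7$ contains every $y^-$, so its anchor is surjective. The rank-seven criterion thus applies to $V_7$. It realises $\mathrm{SV}_a$, with $a$ constant and given by (3.3).

The last equation of (3.2) then shows that $H_{\alpha\beta\gamma}$ is constant. Since $f_{\alpha\beta i}=v_{\alpha\beta}=0$, we obtain (3.8). Moreover, (2.7) becomes

$$S\chi_\alpha=\hat J_\alpha-\tfrac12f_{\alpha\beta\gamma}\chi^\beta\chi^\gamma-\tfrac12f_{\alpha ij}\chi^i\chi^j~. \tag{3.19}$$

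The last term is a $\mathfrak g_2$ current, so $\Phi$ commutes with both $\chi_\alpha$ and $S\chi_\alpha$. The commutant of these fields is an $S$-invariant subalgebra, and so it contains all six generators of $\mathrm{SV}_a$. This proves statements 1 and 2.

**The total central charge.** The field $G_{\mathfrak g}=Q_{V_3}$ is the Kac–Todorov supercurrent of (3.8). It generates an $N=1$ algebra with central charge $\frac92+\frac12f_{\alpha\beta\gamma}f^{\alpha\beta\gamma}$ [22].

The currents $\hat J$ of $V_3$ and $V_7$ are $\hat J_\alpha-\frac12f_{\alpha ij}\chi^i\chi^j$ and $\hat J_i$, by (3.19) and (2.7). Hence $Q_{V_3}+Q_{V_7}=Q_{V_+}$, and the zero mode of $G+G_{\mathfrak g}$ is $S_+$.

Write $H_{\alpha\beta\gamma}=\mu\,\epsilon_{\alpha\beta\gamma}$. In Lorentzian signature $\epsilon_{\alpha\beta\gamma}\epsilon^{\alpha\beta\gamma}=-6$, so the two central charges add up to

$$c=\big(\tfrac{21}2+3a^2\big)+\big(\tfrac92-3t^2\mu^2\big)
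=15-\tfrac\hbar{24}\Big[(H_{ijk}\varphi^{ijk})^2-(\epsilon^{\alpha\beta\gamma}H_{\alpha\beta\gamma})^2\Big]~. \tag{3.20}$$

The last equation of (3.2) gives $c=15$, which proves statement 3.

**The converse.** Statement 2 implies (3.1), by (3.17), so (3.18) holds. The affine algebra (3.8) then requires $H_{\alpha\beta i}=0$. The necessity part of the rank-seven criterion, applied to $V_7$, requires $H_{\alpha ij}\varphi^{ijk}=0$. Finally, $c=15$ in (3.20) gives the last equation of (3.2) up to a sign, which is fixed by the orientation of the $e_\alpha$. This completes the proof of the main result.

## 4 Concluding remarks

We have shown that the holonomy currents of heterotic $G_2$ backgrounds close, exactly in $\hbar$, on six supermultiplets, and that all of them are conserved. The fibration over the seven-dimensional base may be non-trivial, yet the fibre and base currents commute. Their brackets depend on the background only through the constant $H_{ijk}\varphi^{ijk}$.

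This accounts for the additional symmetries of [7]. Up to normalisation, $\chi_\alpha$, $\Phi$ and $X$ quantise the classical currents $J_K$, $J_\varphi$ and $J_\psi$ of that paper, and $G+G_{\mathfrak g}$ quantises the energy-momentum tensor $T$. Thus $G$ corresponds to $T$ minus a Casimir term and a term cubic in $J_K$. These are the three contributions that multiply $J_\varphi$ and $J_\psi$ in the classical commutators, and they appear in (3.6) as $\Phi G$ and $XG$.

The Nijenhuis symmetry corresponds to the remaining product $aX\Phi$. Indeed, the Nijenhuis form of [7] is $\frac1{10}H_{ijk}\varphi^{ijk}\,\mathrm{vol}_7$, and $\varphi\wedge\psi=7\,\mathrm{vol}_7$. In the normalisation of [7], its current is therefore already composite in the classical theory:

$$J_{\mathcal N}=\tfrac12H_{ijk}\varphi^{ijk}\,J_\varphi J_\psi~.$$

Two questions remain open. One is whether the map from $\mathrm{SV}_a$ to the chiral de Rham complex has a kernel. The other is the comparison with Lagrangian perturbation theory. The normal ordering used here leaves the couplings unrenormalised, so such a comparison would have to account for their higher-loop corrections.

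## A Notation and conventions

We follow [26]. The bracket $[A_\lambda B]=\sum_{n\geq0}\frac{\lambda^n}{n!}A_{(n)}B$ encodes the singular part of the operator product. The product $AB=A_{(-1)}B$ is normally ordered, and longer products are nested from the right. The zero mode $A_{(0)}$ is a derivation of all products, and $(\partial A)_{(0)}=0$. With $\varepsilon=-1$ if $A$ and $B$ are both odd, and $\varepsilon=1$ otherwise,

$$[A_\lambda\partial B]=(\partial+\lambda)[A_\lambda B]~,\quad [B_\lambda A]=-\varepsilon[A_{-\lambda-\partial}B]~,\quad AB-\varepsilon BA=\int_{-\partial}^0[A_\lambda B]\,d\lambda~. \tag{A.1}$$

The graded commutator of two modes is

$$[A_{(m)},B_{(n)}]=\sum_{j\geq0}\binom mj(A_{(j)}B)_{(m+n-j)}~. \tag{A.2}$$

We write $I_n=I_{(n+1)}$, $L_n=L_{(n+1)}$ and $\Phi_r=\Phi_{(r+1/2)}$.

### A.1 $G_2$ identities for free fermions

Our conventions for $\varphi$ and $\psi$ are those of [7]. Thus $\varphi_{ijk}\varphi^{ijk}=42$, and a 2-form $m$ lies in $\mathfrak g_2$ if and only if $\varphi^{ijk}m_{ij}=0$. In $\mathcal F_7$, the fields

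$$\Phi=\tfrac16\varphi_{ijk}\chi^i\chi^j\chi^k~,\qquad X=-\tfrac1{24}\psi_{ijkl}\chi^i\chi^j\chi^k\chi^l-\tfrac12(\partial\chi^i)\chi_i$$

satisfy (3.4) [8]. Equivalently, $I=-X/5$ and $i\Phi/\sqrt{15}$ generate the $N=1$ algebra with $c=7/10$, with

$$\{\Phi_r,\Phi_s\}=-30I_{r+s}-\tfrac72(r^2-\tfrac14)\delta_{r+s,0}~,\qquad [I_n,\Phi_r]=(\tfrac n2-r)\Phi_{n+r}~. \tag{A.3}$$

These fields commute with the currents $m_{ij}\chi^i\chi^j$ for $m\in\mathfrak g_2$, which generate the affine algebra of $\mathfrak g_2$ at level one. The Virasoro field of $\mathcal F_7$ is the sum of $I$ and the Sugawara field of that algebra.

At $c=7/10$ there are two irreducible unitary Neveu–Schwarz modules, $\mathcal N_0$ and $\mathcal N_{1/10}$ [27]. Under the Virasoro algebra, the first splits into irreducible modules of weights $0$ and $\frac32$, and the second into modules of weights $\frac1{10}$ and $\frac35$. The two unitary level-one modules $\mathcal L_{\mathbf 1}$ and $\mathcal L_{\mathbf 7}$ of $\mathfrak g_2$ have weights $0$ and $\frac25$.

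The algebra $\mathcal F_7$ is unitary and its weights lie in $\frac12\mathbb Z$. A joint highest weight vector must therefore have weights $(0,0)$ or $(\frac1{10},\frac25)$, so it is the vacuum or lies in the span of the $\chi^i$. This gives the standard decomposition

$$\mathcal F_7=(\mathcal N_0\otimes\mathcal L_{\mathbf 1})\oplus(\mathcal N_{1/10}\otimes\mathcal L_{\mathbf 7})~. \tag{A.4}$$

It follows that $\mathcal V=\mathcal C\otimes\mathcal F_7$ is a direct sum of copies of $\mathcal N_0$ and $\mathcal N_{1/10}$. Their highest weight vectors form $\mathcal V[0]$ and $\mathcal V[\frac1{10}]$, respectively. In particular, fields in $\mathcal V[0]$ commute with $\Phi$ and $X$. The eigenvalue $I_0=\frac35$ occurs only at integer weight in $\mathcal F_7$, that is, for an even number of fermions.

At weight $\frac32$, (A.4) gives

$$(\mathcal F_7)_{3/2}=\mathbb C\Phi\ \oplus\ \mathrm{span}(I_{-1}\chi^i)\ \oplus\ \ker(I_0-\tfrac1{10})~. \tag{A.5}$$

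This space is $\Lambda^3\mathbf 7\oplus\mathbf 7$, and $\Phi$ spans its only $G_2$ singlet. The component of $\frac16f_{ijk}\chi^i\chi^j\chi^k$ along $\Phi$ is therefore $\frac1{42}f_{ijk}\varphi^{ijk}\,\Phi$.

Finally, every $v\in\mathcal V[\frac1{10}]$ satisfies

$$I_{-1}\Phi_{-1/2}v=\tfrac35\Phi_{-3/2}v~,\qquad I_{-1}^2v=\tfrac45I_{-2}v~,\qquad \Phi_{-3/2}\Phi_{-1/2}v=-10I_{-2}v~. \tag{A.6}$$

In the first identity, the difference of the two sides is annihilated by $\Phi_{1/2}$ and $\Phi_{3/2}$. In the second, it is annihilated by $I_1$ and $I_2$. Both differences vanish by irreducibility. The third identity follows by applying $\Phi_{-1/2}$ to the first and using the second.

The same argument with $I_1$ and $I_2$ gives $\Phi\,\partial\Phi=\frac25XX+\frac{27}{10}\partial^2X$ in $\mathcal N_0$. Expressions for $[M_\lambda M]$ in the literature differ by this relation and by the image of (3.7) under $S$, both of which hold for our fields.
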